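\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cube}[1]{{#1}^{[3]}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\SO}{SO}
\allowdisplaybreaks[1]

\title[Unimodular matrices with unimodular entrywise cubes]{Positive Unimodular Matrices with Unimodular Entrywise Cubes in Every Order at Least Four}
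\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $n\ge4$ there are infinitely many $n\times n$ integer matrices $A$ with all entries at least two and $\det A=\det A^{[3]}=1$, where $A^{[3]}$ is obtained by cubing each entry. One such matrix of each order can be taken from the upper-left corner of a single infinite array. Li, Wang, Ye and Zaharescu had obtained these conclusions for $n\ge10$, and order three is now the only undecided order. We also show that in every fixed order $n\ge5$ the smallest entry can be arbitrarily large, which answers a question of those authors. Order four is reduced to a generalized Pell equation, which we solve by an explicit certificate in a real quadratic field. The large entries come from strong approximation on a ternary quadric, and each step from $n$ to $n+1$ uses one further Pell equation.
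\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Given an integer matrix $A=(a_{ij})$ and an integer $k\ge1$, put $A^{[k]}=(a_{ij}^k)$. We are interested in the square matrices for which
\begin{equation}\label{eq:target}
 \det A=\det\cube A=1,\qquad a_{ij}\ge2\quad\text{for all }i,j.
\end{equation}
The corresponding problem for squares, with entries different from $\pm1$, is due to Molnar and was treated in arbitrary order by D\u anescu, V\^aj\^aitu and Zaharescu \cite{DVZ}. Guy \cite[F28]{Guy} records it for $3\times3$ matrices with no entry $0$ or $\pm1$, and asks what happens for cubes. Choudhry \cite{Choudhry} found a polynomial family of $3\times3$ examples for cubes, each having one zero entry.

Li, Wang, Ye and Zaharescu \cite[Theorem 1.1]{LWYZ} used the circle method to solve \eqref{eq:target} in every order $n\ge10$, by matrices that fit into one infinite array. They also noted that there is no solution of order one or two, and they left two questions open. The first is whether \eqref{eq:target} is soluble in orders $3$ through $9$. The second is whether the least entry can be arbitrarily large when the order $n\ge10$ is fixed; their method gives entries at least $2^r$ when $n\ge10^r$. We answer the first question in all orders but one, and the second in a wider range than was asked.

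\begin{theorem}\label{thm:main}
For each $n\ge4$, infinitely many $n\times n$ integer matrices satisfy \eqref{eq:target}. Furthermore, there is an array $(a_{ij})_{i,j\ge1}$ of integers $a_{ij}\ge2$ with
\[
 \det(a_{ij})_{1\le i,j\le n}=\det(a_{ij}^3)_{1\le i,j\le n}=1\qquad\text{for all }n\ge4.
\]
\end{theorem}

\begin{theorem}\label{thm:large}
For every $K\ge2$ there is an array $(a_{ij})_{i,j\ge1}$ of integers $a_{ij}\ge K$ with
\[
 \det(a_{ij})_{1\le i,j\le n}=\det(a_{ij}^3)_{1\le i,j\le n}=1\qquad\text{for all }n\ge5.
\]
In particular, in each fixed order $n\ge5$ the least entry of a solution of \eqref{eq:target} can be arbitrarily large.
\end{theorem}

We do not settle order three, which is the order in Guy's own formulation.

As in \cite{LWYZ}, we start from a seed matrix and then adjoin one row and one column at a time. Both steps have to be done differently, since in small orders there are too few variables for the circle method. We choose three fixed rows with a symmetry that makes the two determinant equations in a further row define a cubic surface fibred in conics. Our bordering construction preserves this structure, although it changes the cofactors. The use of Pell equations on the conics of a cubic surface goes back to Lehmer \cite{Lehmer} and Beukers \cite{Beukers}. The rescaling of rows and columns to remove entries equal to one, and the equations $t_1+\dots+t_4=t_1^3+\dots+t_4^3=1$ that underlie our fixed rows, already appear in Choudhry's work \cite[Section 2]{Choudhry}.

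\section{The seeds of orders four and five}\label{sec:seed}

Let $A$ be an integer matrix of order $n\ge4$. If its last row is replaced by $\by=(y_1,\ldots,y_n)$, the determinants of the new matrix and of its entrywise cube are
\begin{equation}\label{eq:LC}
 L(\by)=\sum_{j=1}^n c_jy_j,\qquad C(\by)=\sum_{j=1}^n d_jy_j^3,
\end{equation}
where $c_j$ and $d_j$ are the last-row cofactors of $A$ and $\cube A$. We call $A$ \emph{extendable} if $\det A=\det\cube A=1$, if $c_1d_1>0$, and if $L$ and $C$ both vanish at two integer vectors
\begin{equation}\label{eq:sigmarho}
 \bsigma=(\sigma_1,\sigma_2,0,\ldots,0),\qquad
 \brho=(0,0,\rho_3,\ldots,\rho_n)
\end{equation}
with $\sigma_1,\sigma_2,\rho_3,\ldots,\rho_n$ all positive. Our order-four seed is
\begin{equation}\label{eq:A}
 A(\bx)=\begin{pmatrix}
 17&18&14&30\\
 18&17&20&21\\
 2&2&2&3\\
 x_1&x_2&x_3&x_4
 \end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm:seed}
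There are vectors $\bx\in\Z^4$ with $\min_j x_j$ arbitrarily large for which $A(\bx)$ is extendable.
\end{theorem}

\begin{theorem}\label{thm:five}
For every $K\ge2$ there is an extendable matrix of order five with all entries at least $K$.
\end{theorem}

\begin{theorem}[One-step extension]\label{thm:border}
Let $K\ge2$. Every extendable matrix of order $n\ge4$ with all entries at least $K$ is the upper-left block of an extendable matrix of order $n+1$ with all entries at least $K$.
\end{theorem}

Section~\ref{sec:cofactor} contains the arithmetic input for Theorem~\ref{thm:seed}, and Sections~\ref{sec:local} and~\ref{sec:quadric} contain the input for Theorem~\ref{thm:five}. Theorem~\ref{thm:border} is proved in Section~\ref{sec:border}, and the remaining proofs are completed in Section~\ref{sec:finish}. Theorem~\ref{thm:main} does not depend on Sections~\ref{sec:local} and~\ref{sec:quadric}.

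\section{Cofactors, conics and an exact certificate}\label{sec:cofactor}

\subsection{A symmetric block}\hfill

For an integer $m\ge2$, put
\begin{equation}\label{eq:GH}
 b=2m^2-1,\qquad G=3b^2+3b+1=1+6m^2b,\qquad H=2m(3b^2+m^2),
\end{equation}
and consider the positive $3\times4$ matrix
\[
 E_m=\begin{pmatrix}
 b&b+1&b-m&b+m\\
 b+1&b&b+m&b-m\\
 1&1&1&1
 \end{pmatrix}.
\]

\begin{lemma}\label{lem:block}
For $k\in\{1,3\}$ and $\bX=(X_1,\ldots,X_4)$, the determinant of $\begin{pmatrix}E_m\\ \bX\end{pmatrix}^{[k]}$ equals $\Lambda_k(\bX)$, where
\[
 \Lambda_1(\bX)=(X_3-X_4)-2m(X_1-X_2),\qquad
 \Lambda_3(\bX)=G(X_3^3-X_4^3)-H(X_1^3-X_2^3).
\]
\end{lemma}

\begin{proof}
Let $(\alpha,\beta,\gamma,\delta)$ be the second row of $E_m^{[k]}$. Subtract column $2$ from column $1$ and column $4$ from column $3$, and then add row $2$ to row $1$. Rows $1$ and $3$ now vanish in columns $1$ and $3$, so the determinant is
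\[
 (\alpha+\beta-\gamma-\delta)\bigl((\alpha-\beta)(X_3^k-X_4^k)-(\gamma-\delta)(X_1^k-X_2^k)\bigr).
\]
The first factor is $1$ for $k=1$, and it is $G-6bm^2=1$ for $k=3$. The second factor is $\Lambda_k(\bX)$.
\end{proof}

For $m=3$ we have $G=919$ and $H=5256$. Append the row $(3x_1,3x_2,3x_3,2x_4)$ to $E_3$, multiply the first three rows by $3,3,6$, and divide the columns by $3,3,3,2$. This produces $A(\bx)$ and changes neither determinant. Therefore
\begin{equation}\label{eq:seedforms}
\begin{aligned}
 \det A(\bx)&=3x_3-2x_4-18(x_1-x_2),\\
 \det\cube{A(\bx)}&=919(27x_3^3-8x_4^3)-141912(x_1^3-x_2^3).
\end{aligned}
\end{equation}

\subsection{Integer points on hyperbolas}\hfill

We shall repeatedly use the following classical consequence of Pell's equation.

\begin{lemma}\label{lem:pell}
Let $q$ be a positive integer.
\begin{enumerate}
\item[(a)] Let $f\in\Z[u,v]$ be a quadratic polynomial whose quadratic part has positive nonsquare discriminant. Let $\bz_0\in\Z^2$ be a zero of $f$ with $\nabla f(\bz_0)\ne0$. Then $f=0$ is a hyperbola, and each unbounded arc of it starting at $\bz_0$ contains infinitely many integer points congruent to $\bz_0$ modulo $q$.
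\item[(b)] Let $\alpha,\alpha',\beta,\beta'$ be integers such that $\alpha\alpha'>0$, $\beta\beta'>0$, and $-\alpha\beta$ is positive and not a square. Then
\[
 \alpha u^2+\alpha'u+\beta v^2+\beta'v=0
\]
has solutions $u,v\in q\Z$ with $\min\{u,v\}$ arbitrarily large.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f(\bz)=f_2(\bz-\bz_*)-f_2(\bz_0-\bz_*)$, where $f_2$ is the quadratic part and $\bz_*\in\Q^2$ is the centre. The constant is nonzero because $f_2$ is anisotropic over $\Q$ and $\bz_0\ne\bz_*$. Pell's equation gives $U\in\mathrm{SL}_2(\Z)$ preserving $f_2$, with positive eigenvalues different from one. After passing to a power, $U$ is congruent to the identity modulo $q$ times a denominator of $\bz_*$. The points $\bz_*+U^k(\bz_0-\bz_*)$, $k\in\Z$, are then integral and congruent to $\bz_0$ modulo $q$. They lie on the branch through $\bz_0$ and tend to its two ends. This proves (a).

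In (b) the equation reads $|\alpha|u^2+|\alpha'|u=|\beta|v^2+|\beta'|v$. Its solutions with $u,v\ge0$ form an arc starting at the origin on which both coordinates tend to infinity, so (a) applies.
\end{proof}

\subsection{The certificate for order four}\hfill

Substitute
\begin{equation}\label{eq:subst}
 \bx=\Bigl(y+12,\ y-12,\ \frac{S+433}6,\ \frac{S-433}4\Bigr)
\end{equation}
in \eqref{eq:seedforms}. This vector is integral when $y\in\Z$ and $S\equiv5\pmod{12}$, and $\det A(\bx)=433-432=1$. Since $x_1^3-x_2^3=72y^2+3456$ and $27x_3^3-8x_4^3=433(3S^2+433^2)/4$, the condition $\det\cube{A(\bx)}=1$ becomes
\begin{equation}\label{eq:conic}
 73\,(432y)^2-397927\,S^2=N_0,\qquad N_0=24215047937=29\cdot835001653.
\end{equation}

\begin{proposition}\label{prop:certificate}
Equation \eqref{eq:conic} has an integer solution with $y>0$ and $S\equiv5\pmod{12}$.
\end{proposition}

\begin{proof}
Put $D=73\cdot397927=73\cdot433\cdot919=29048671$. This is squarefree and congruent to $3$ modulo $4$, so $\mathcal O=\Z[\sqrt D]$ is the ring of integers of $\Q(\sqrt D)$, and $2$ ramifies. It suffices to find $T+S\sqrt D\in\mathcal O$ of norm $73N_0$ with $432\mid T$ and $S\equiv\pm5\pmod{12}$. Indeed, $73$ then divides $T$, so $y=T/(73\cdot432)$ is a nonzero integer satisfying \eqref{eq:conic}, and the signs of $y$ and $S$ may be changed freely.

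We have $D\equiv1\pmod{105}$ and $D\equiv9\pmod{29}$. Thus $3,5,7,29$ split, and we fix the prime ideals $\fp_p=(p,\sqrt D-1)$ for $p=3,5,7$ and $\fp_{29}=(29,\sqrt D-3)$. For nonzero $\alpha\in\Q(\sqrt D)$, define
\[
 \chi(\alpha)=\alpha/\bar\alpha,\qquad e_p(\alpha)=v_{\fp_p}(\chi(\alpha)).
\]
We use two reductions of $\chi(\alpha)$. First, it is a unit at the prime above $2$, so it has an image in $\mathcal O/32\mathcal O$. As $D\equiv-1\pmod{32}$, this ring is $(\Z/32\Z)[i]$ with $i=\sqrt D$. In it we set
\[
 \omega=17i,\qquad g=25+12i,\qquad\text{so that}\qquad \omega^2=-1,\quad g^8=1.
\]
Second, $3^{-e_3(\alpha)}\chi(\alpha)$ is a unit at $\fp_3$. Let $\psi(\alpha)$ be its image in $\mathcal O/\fp_3^3=\Z/27\Z$, where $\sqrt D\mapsto10$. In this ring $2^9=-1$. Both reductions are multiplicative in $\alpha$.

The certificate is the following table; the intermediate residues are listed in Appendix~\ref{app:verify}.
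\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cllcccrr}
\toprule
$k$&$\alpha_k$&$\Nm\alpha_k$&$(e_3,e_5,e_7,e_{29})$&$\chi\bmod32$&$\psi$&$r_k$&$s_k$\\
\midrule
0&$2577119+327\sqrt D$&$2\cdot73\,N_0$&$(0,0,0,1)$&$\omega g^6$&$2^2$&1&0\\
1&$5389+\sqrt D$&$-2\cdot3\cdot5^2\cdot7^2$&$(-1,2,2,0)$&$\omega g$&$2^2$&30&116\\
2&$5391+\sqrt D$&$2\cdot5\cdot7^2\cdot29$&$(0,-1,-2,1)$&$\omega^3$&$2^{15}$&20&81\\
3&$21559+4\sqrt D$&$3^4\cdot5\cdot29$&$(-4,-1,0,-1)$&$g^2$&$2^{12}$&22&81\\
4&$5489+\sqrt D$&$2\cdot3^2\cdot5^2\cdot7^4$&$(2,2,-4,0)$&$\omega$&$2^1$&3&10\\
5&$4987+17\sqrt D$&$-2\cdot3^{14}\cdot5^3\cdot7$&$(14,-3,-1,0)$&$\omega^3g^5$&$2^{15}$&8&30\\
\bottomrule
\end{tabular}
\end{center}
Define
\[
 \xi=\frac{\prod_{k=0}^5\alpha_k^{r_k}}{2^{31}\,3^{118}\,5^{66}\,7^{60}\,29^{21}},\qquad
 \varepsilon=\prod_{k=1}^5\chi(\alpha_k)^{s_k}.
\]
According to the table, the numerator of $\xi$ has valuation $62$ at the prime above $2$. It has valuation $118$ at both primes above $3$, valuation $66$ at both primes above $5$, and valuation $60$ at both primes above $7$. Its valuations above $29$ are $21$ and $22$. Hence $\xi\in\mathcal O$, and multiplying the norms gives $\Nm\xi=73N_0$. Also $\sum_ks_ke_p(\alpha_k)=0$ for $p=3,5,7,29$, so $\varepsilon$ is a unit of norm one.

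The two columns of residues give
\begin{align*}
 \chi(\xi)&\equiv\omega^{118}g^{120}=-1,&\varepsilon&\equiv\omega^{459}g^{428}=\omega^3g^4&&\pmod{32},\\
 \chi(\xi)&\equiv2^{749}=2^{11},&\varepsilon&\equiv2^{2879}=2^{-1}&&\pmod{\fp_3^3}.
\end{align*}
In particular $\varepsilon^2\equiv-1\pmod{32}$. Moreover $\varepsilon\equiv-1\pmod 3$, since both $\varepsilon$ and $\bar\varepsilon=\varepsilon^{-1}$ are congruent to $-1$ modulo $\fp_3$.

Let $\nu\in\{10,28\}$, and write $\xi\varepsilon^\nu=T_\nu+S_\nu\sqrt D$. Then $\chi(\xi\varepsilon^\nu)=\chi(\xi)\varepsilon^{2\nu}$ is congruent to $-1$ both modulo $32$ and modulo $\fp_3^3$. From
\[
 2T_\nu=\overline{\xi\varepsilon^\nu}\,\bigl(\chi(\xi\varepsilon^\nu)+1\bigr)
\]
we obtain $16\mid T_\nu$ and $27\mid T_\nu$. As $73N_0$ is prime to $6$, so is $S_\nu$. Finally, $\varepsilon^{18}$ is congruent to $-1$ modulo $4$ and to $1$ modulo $3$, whence $S_{28}\equiv7S_{10}\pmod{12}$. One of $S_{10}$ and $S_{28}$ is therefore congruent to $\pm5$ modulo $12$.
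\end{proof}

\section{Solubility over the \texorpdfstring{$p$}{p}-adic integers in order five}\label{sec:local}

Fix $K\ge2$. Choose distinct primes $P_1,P_2,P_3,P_4>\max\{K,13\}$ with
\[
 P_1P_2P_4\equiv1\pmod{P_3^{12}};
\]
this is possible by Dirichlet's theorem, if $P_4$ is chosen last. Put
\[
 P=P_1P_2P_3P_4,\qquad Q_j=P/P_j,\qquad Q=Q_3.
\]
Choose a positive integer $m$ with
\begin{equation}\label{eq:m}
 2\cdot3\cdot7\cdot13\mid m,\qquad v_{P_3}(m)=v_{P_4}(m)=6,\qquad m\equiv1\pmod{P_1P_2},
\end{equation}
and let $b,G,H$ be as in \eqref{eq:GH}. We shall solve the system
\begin{align}
 Q-X_4-Z_4-2m(X_1-X_2+Z_1-Z_2)&=1,\label{eq:lin}\\
 G(Q^3-X_4^3-Z_4^3)-H(X_1^3-X_2^3+Z_1^3-Z_2^3)&=1,\label{eq:cub}
\end{align}
subject to the divisibility conditions
\begin{equation}\label{eq:div}
 Q_j\mid X_j,\qquad QQ_j\mid Z_j\qquad(j=1,2,4).
\end{equation}
A solution will give the two free rows of a matrix of order five, and \eqref{eq:div} will allow us to multiply the $j$th column of $E_m$ by $P_j$.

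\begin{proposition}\label{prop:local}
For every prime $p$, the conditions \eqref{eq:lin}--\eqref{eq:div} have a solution in $\Z_p^6$ at which $X_1^2-X_2^2$ and $Z_1^2-Z_2^2$ are not both zero.
\end{proposition}

\begin{proof}
\emph{Case 1: $p\in\{P_1,P_2\}$.}
Modulo $p$ we have $Q\equiv0$, $m\equiv b\equiv1$ and $H\equiv8$. For $p=P_1$, set $X_2=Z_1=Z_2=Z_4=0$ and $X_4=Q-1-2mX_1$, so that \eqref{eq:lin} holds. As an equation in $X_1$, \eqref{eq:cub} has the root $-1/2$ modulo $p$. At this root $X_4\equiv0$ and the derivative is congruent to $-6$. Hensel's lemma gives a solution with $X_1$ a unit and $p\mid X_4$, as required. For $p=P_2$, argue in the same way with $X_1=0$ and $X_2\equiv1/2$.

\emph{Case 2: $p>3$ and $p\mid 3b^2+m^2$.}
Since $b\equiv-1\pmod m$, we have $p\nmid m$. Also $3b^2+m^2\equiv4\pmod{P_1P_2}$. Thus $p\nmid7\cdot13\cdot P$, and \eqref{eq:div} imposes no condition. The identities
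\[
 2G-2(3b^2+m^2)=5b+1,\qquad 25G=3(5b+1)^2+9(5b+1)+13
\]
show that $p\nmid G$. Every residue modulo $p$ is a sum of two cubes that are not both zero. This is clear for the zero residue and for $p\equiv2\pmod3$. In the other cases $p\ge13$, and Hasse's bound gives at least $p-2-2\sqrt p>0$ representations. So we may choose a unit $X_4$ and $Z_4\in\Z_p$ with $X_4^3+Z_4^3\equiv Q^3-G^{-1}\pmod p$. Set $Z_1=1$ and $X_2=Z_2=0$, and use \eqref{eq:lin} to express $X_1$ in terms of $X_4$. Since $p\mid H$, equation \eqref{eq:cub} holds modulo $p$, and its derivative in $X_4$ is congruent to $-3GX_4^2$. Hensel's lemma applies again.

\emph{Case 3: all other primes.}
For $t\in\Z_p$, take
\[
 (X_1,X_2,Z_1,Z_2)=P^2(t+1,\,t,\,t-1,\,t),\qquad
 (X_4,Z_4)=\begin{cases}(-1,Q),&p\ne P_3,\\(Q-1,0),&p=P_3.\end{cases}
\]
Then \eqref{eq:lin} and \eqref{eq:div} hold in $\Z_p$, and $X_1^3-X_2^3+Z_1^3-Z_2^3=6P^6t$. If $p\ne P_3$, equation \eqref{eq:cub} is solved by
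\[
 t=\frac{G-1}{6HP^6}=\frac{mb}{2(3b^2+m^2)P^6}.
\]
This lies in $\Z_p$ by \eqref{eq:m}; for $p=2,3$, note that $3b^2+m^2$ is odd and is not divisible by $9$. If $p=P_3$, equation \eqref{eq:cub} reads $6HP^6t=6m^2b+3GQ(Q-1)$. The coefficient of $t$ has valuation $12$ and the right side has valuation at least $12$, so again $t\in\Z_p$. Finally, $X_1^2-X_2^2$ and $Z_1^2-Z_2^2$ have sum $2P^4\ne0$.
\end{proof}

\section{Integer points on a ternary quadric}\label{sec:quadric}

\subsection{A local--global principle}\hfill

The next lemma is an instance of the classical theory of spinor genera; see \cite{CTX} for a general treatment. We include the short deduction from the following two facts. Let $q$ be a nondegenerate indefinite ternary form over $\Q$, and let $\theta$ denote the spinor norm.
\begin{itemize}
\item Every class in $\Q^\times/\Q^{\times2}$ is the spinor norm of an element of $\SO(q)(\Q)$ \cite[101:8]{OMeara}.
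\item Every point of $\SO(q)$ over the finite adeles whose components all have trivial spinor norm is a limit of points of $\SO(q)(\Q)$. This follows from the strong approximation theorem of Eichler and Kneser \cite[104:4]{OMeara}.
\end{itemize}

\begin{lemma}\label{lem:ternary}
Let $q(\bw)=A_1w_1^2+A_2w_2^2+A_3w_3^2$ be an indefinite form with integer coefficients, let $N\in\Z$, and let $\ell$ be an odd prime with $v_\ell(A_2)=1$ and $\ell\nmid A_1A_3N$. For each prime $p$, let $\Omega_p$ be a nonempty open subset of $\{\bw\in\Z_p^3:q(\bw)=N\}$. Suppose that $\Omega_p$ is the whole of this set for $p=\ell$ and for all but finitely many $p$. Then some $\bw\in\Z^3$ lies in every $\Omega_p$.
\end{lemma}

\begin{proof}
By the Hasse--Minkowski theorem there is $\bz\in\Q^3$ with $q(\bz)=N$. By Witt's theorem there are $g_p\in\SO(q)(\Q_p)$ with $g_p\bz\in\Omega_p$, and we may take $g_p=1$ for almost all $p$. The plane $\bz^\perp$ is similar to the norm form of the field $k=\Q(\sqrt{-A_1A_2A_3N})$, which is ramified at $\ell$.

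Regard $(\theta(g_p))_p$ as an idele, defined up to squares, with component $1$ at infinity. The subgroup generated by $\Q^\times$ and the norms of ideles of $k$ has index two. It does not contain the idele given by a nonsquare unit at $\ell$ and by $1$ elsewhere. The form $A_1w_1^2+A_3w_3^2$ represents every unit of $\Z_\ell$, so a product of two reflections gives an element of $\SO(q)(\Z_\ell)$ whose spinor norm is a nonsquare unit. This element preserves $\Omega_\ell$. After multiplying $g_\ell$ on the left by it if necessary, we may assume that $\theta(g_p)=t\Nm(\iota_p)$ for all $p$, where $t\in\Q^\times$ and $(\iota_p)$ is an idele of $k$.

Multiplication by $\iota_p/\bar\iota_p$ on $\bz^\perp$ defines $\tau_p\in\SO(q)(\Q_p)$ that fixes $\bz$, has spinor norm $\Nm(\iota_p)$, and is integral for almost all $p$. Choose $g\in\SO(q)(\Q)$ with $\theta(g)=t$. The adelic point $(g_p\tau_pg^{-1})_p$ has trivial spinor norms, so it can be approximated by $\gamma\in\SO(q)(\Q)$. Then $\gamma g\bz$ approximates $(g_p\bz)_p$. Since $\prod_p\Omega_p$ is open in the set of finite adelic points of $q=N$, we may take $\bw=\gamma g\bz$.
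\end{proof}

\subsection{Choice of the quadric}\hfill

We return to the notation of Section~\ref{sec:local}, and introduce the coordinates
\begin{equation}\label{eq:hw}
\begin{aligned}
 h_1&=X_1-X_2,& h_2&=Z_1-Z_2,& h_3&=X_4+Z_4,\\
 w_1&=X_1+X_2,& w_2&=Z_1+Z_2,& w_3&=X_4-Z_4.
\end{aligned}
\end{equation}
Equation \eqref{eq:lin} says that $h_3=Q-1-2m(h_1+h_2)$, and \eqref{eq:cub} then becomes
\begin{equation}\label{eq:quadric}
 3Hh_1w_1^2+3Hh_2w_2^2+3Gh_3w_3^2=N,
\end{equation}
where
\[
 N=N(h_1,h_2)=4(GQ^3-1)-H(h_1^3+h_2^3)-Gh_3^3.
\]
In each of $h_1$ and $h_2$, this is a cubic polynomial with leading coefficient $8m^3G-H>0$. Put
\[
 \varphi(t)=Gt^3-GQ^2t+1.
\]

\begin{proposition}\label{prop:global}
After possibly interchanging $P_1$ and $P_2$, there are primes $\ell_1,\ell_2$ not dividing $6PGH$ and a sequence of integer solutions of \eqref{eq:lin}--\eqref{eq:div} with the following properties.
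\begin{enumerate}
\item[(i)] The numbers $h_1,h_2,h_3,w_1$ are constant along the sequence, and $X_4\to-\infty$.
\item[(ii)] $h_1<0<h_2$, $w_1>0$ and $w_2>0$.
\item[(iii)] $v_{\ell_1}(h_1)=v_{\ell_2}(h_2)=1$, $\ell_1\nmid\varphi(X_4)$ and $\ell_2\nmid\varphi(Z_4)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma$ consist of the primes up to $13$ and those dividing $PGH(8m^3G-H)$. It contains the prime divisors of $2m$. For $p\in\Sigma$, take the local solution of Proposition~\ref{prop:local}. There $(h_1w_1,h_2w_2)\ne(0,0)$, so the implicit function theorem applies to \eqref{eq:quadric}. Consequently there is a congruence class for $(h_1,h_2)\in\Z^2$, with modulus composed of primes in $\Sigma$, in which the following holds. For every $p\in\Sigma$, the set $\Omega_p$ of solutions $\bw\in\Z_p^3$ of \eqref{eq:quadric} whose coordinates $X_j,Z_j$ lie in $\Z_p$ and satisfy \eqref{eq:div} is nonempty. This set is open. We choose $h_1$ and $h_2$ in such a class.

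Fix a prime $\ell_1\notin\Sigma$. Choose $h_1<0$ with $v_{\ell_1}(h_1)=1$ such that the three numbers
\begin{equation}\label{eq:three}
 R=Q-1-2mh_1,\qquad N(h_1,0),\qquad N(h_1,R/2m)
\end{equation}
are nonzero. This excludes only finitely many values, as they are polynomials in $h_1$ of degrees $1$, $3$ and $2$. Let $\Sigma'$ be the set of primes outside $\Sigma$ that divide $h_1$ or the numerator of one of the numbers \eqref{eq:three}. For $p\in\Sigma'$, the product $h_2h_3N$ has degree five in $h_2$ modulo $p$, and $p\ge17$. We can therefore require $h_2h_3N\not\equiv0\pmod p$ for all $p\in\Sigma'$. Fix distinct primes $\ell_2,\ell_3\notin\Sigma\cup\Sigma'$, and require also $v_{\ell_2}(h_2)=v_{\ell_3}(h_2)=1$. Subject to these congruences, take $h_2>0$ so large that $h_3<0$ and $N>0$.

A prime $p\notin\Sigma$ divides at most one of $h_1,h_2,h_3,N$. For $p\in\Sigma'$ this holds by construction. For the other primes it follows from \eqref{eq:three}, because $p\mid h_2$ gives $h_3\equiv R$, and $p\mid h_3$ gives $h_2\equiv R/2m$. Hence \eqref{eq:quadric} has a nonsingular solution modulo $p$, and so a solution in $\Z_p^3$. For $p\notin\Sigma\cup\{\ell_1,\ell_2\}$, let $\Omega_p$ be the set of all such solutions.

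Modulo $\ell_1$, equation \eqref{eq:quadric} is a nonsingular conic in $(w_2,w_3)$ with at least $\ell_1-1$ affine points. On it, $X_4=(h_3+w_3)/2$ takes at least $(\ell_1-1)/2>3$ values. The open set $\Omega_{\ell_1}$ of solutions with $\varphi(X_4)\not\equiv0\pmod{\ell_1}$ is therefore nonempty. In the same way, let $\Omega_{\ell_2}$ be the nonempty open set on which $\varphi(Z_4)\not\equiv0\pmod{\ell_2}$.

Lemma~\ref{lem:ternary}, with $\ell=\ell_3$, now gives an integer solution of \eqref{eq:lin}--\eqref{eq:div} satisfying (iii). Since $h_1,h_3<0<N$, we have $w_2\ne0$. The substitution $(X_1,X_2,Z_1,Z_2)\mapsto(-X_2,-X_1,-Z_2,-Z_1)$ changes the signs of $w_1,w_2$, preserves the other coordinates \eqref{eq:hw}, and interchanges the roles of $P_1$ and $P_2$. So we may assume that $w_2>0$.

When $w_3$ is fixed, \eqref{eq:quadric} is a hyperbola in $(w_1,w_2)$ whose branch $w_2>0$ is a graph over the whole $w_1$-axis. Its discriminant has odd valuation at $\ell_2$. Lemma~\ref{lem:pell}(a), with modulus $2P^2\ell_1\ell_2$, thus allows us to make $w_1$ positive without affecting the previous conditions. Now fix $w_1$ and apply the same argument to $(w_3,w_2)$. This gives a sequence of solutions with $w_2>0$ and $w_3\to-\infty$.
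\end{proof}

\section{A bordering construction}\label{sec:border}

\begin{proof}[Proof of Theorem~\ref{thm:border}]
Let $A=(a_{ij})$ be the given matrix, with $L,C,\bsigma,\brho$ as in \eqref{eq:LC} and \eqref{eq:sigmarho}, and put $a=a_{n3}$. The new column will agree with column $3$ in its first $n-1$ entries:
\[
 A^+=\begin{pmatrix}A&\bw\\ \by&z\end{pmatrix},\qquad
 \bw=(a_{13},\ldots,a_{n-1,3},w)^{\mathsf T}.
\]
Subtracting the third column from the last, both in $A^+$ and in its entrywise cube, gives
\begin{equation}\label{eq:borderforms}
 \det A^+=z-y_3-(w-a)L(\by),\qquad
 \det\cube{(A^+)}=z^3-y_3^3-(w^3-a^3)C(\by).
\end{equation}
These forms in $(\by,z)$ vanish at $(\bsigma,0)$ and $(\brho,\rho_3)$. For $w>a$, the coefficients of $y_1$ and $y_1^3$ have positive product. It therefore suffices to make both determinants equal to one with $w>a$ and with all coordinates of $(\by,z)$ large.

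Since $c_1d_1>0$ and $L(\bsigma)=C(\bsigma)=0$, there is $j\in\{1,2\}$ with $c_j>0$ and $d_j>0$. Take a prime $\ell\equiv1\pmod3$ that does not divide $ac_jd_j$. Choose $w>a$ with $w\not\equiv a\pmod\ell$ and $v_\ell(w^3-a^3)=1$. The positive integers
\[
 \kappa=(w-a)c_j,\qquad \lambda=(w^3-a^3)d_j
\]
then satisfy $\ell\nmid\kappa$ and $v_\ell(\lambda)=1$. Let $\tau_0$ be a large positive multiple of $\sigma_j$, and put $r=\lambda\tau_0^2$ and $s=r-\kappa>0$. For integers $h\in\rho_3\Z$ and $\tau\in\sigma_j\Z$, define
\[
 \by=\frac{sh}{\rho_3}\brho+\frac{\tau}{\sigma_j}\bsigma+h\boldsymbol e_j,\qquad z=1+rh,
\]
where $\boldsymbol e_j$ is the $j$th unit vector. Because $\bsigma$ and $\brho$ have disjoint supports,
\[
 y_3=sh,\qquad L(\by)=c_jh,\qquad C(\by)=d_j\bigl((\tau+h)^3-\tau^3\bigr).
\]
Thus $\det A^+=1$ identically, and
\[
 \det\cube{(A^+)}-1=h\bigl(3r+3r^2h+(r^3-s^3)h^2-\lambda(3\tau^2+3\tau h+h^2)\bigr).
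\]
The second factor vanishes on the conic
\begin{equation}\label{eq:borderconic}
 3\lambda(2\tau+h)^2=\Theta h^2+12r^2h+12r,\qquad \Theta=4(r^3-s^3)-\lambda,
\end{equation}
which has the nonsingular integer point $(h,\tau)=(0,\tau_0)$. If $\tau_0$ is large enough, then $\Theta>3\lambda$. Also $\Theta\equiv4\kappa^3\pmod\ell$. The discriminant $48\lambda\Theta$ is therefore positive and has valuation one at $\ell$, so it is not a square.

The part of \eqref{eq:borderconic} with $h\ge0$ and $2\tau+h>0$ is an unbounded arc starting at $(0,\tau_0)$. Along it, $h\to\infty$ and
\[
 \frac\tau h\longrightarrow\frac12\Bigl(\sqrt{\Theta/(3\lambda)}-1\Bigr)>0.
\]
By Lemma~\ref{lem:pell}(a), with modulus $\rho_3\sigma_j$, this arc contains infinitely many points with $h\in\rho_3\Z$ and $\tau\in\sigma_j\Z$. All coordinates of $(\by,z)$ tend to infinity along them.
\end{proof}

\section{Proofs of the main results}\label{sec:finish}

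\begin{proof}[Proof of Theorem~\ref{thm:seed}]
The hyperbola \eqref{eq:conic} has nonsquare discriminant, and its branch $y>0$ is a graph over the $S$-axis. Proposition~\ref{prop:certificate} and Lemma~\ref{lem:pell}(a), with modulus $12$, give integer solutions with $S\equiv5\pmod{12}$ and $y,S\to+\infty$. By \eqref{eq:subst}, all four coordinates of $\bx$ tend to infinity, and both determinants equal one. The forms \eqref{eq:seedforms} vanish at $(1,1,0,0)$ and $(0,0,2,3)$, and $c_1d_1=18\cdot141912>0$. Hence $A(\bx)$ is extendable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
We keep the notation of Sections~\ref{sec:local} and~\ref{sec:quadric}. Extend $E_m$ to a $3\times5$ matrix by repeating its third column, and append two rows $\bX,\bY\in\Z^5$. Call the result $M(\bX,\bY)$. Subtracting the third column from the fifth and using Lemma~\ref{lem:block}, we find
\begin{equation}\label{eq:Delta}
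 \det M(\bX,\bY)^{[k]}=(Y_5^k-Y_3^k)\Lambda_k(\bX)-(X_5^k-X_3^k)\Lambda_k(\bY)\qquad(k=1,3),
\end{equation}
where $\Lambda_k$ is evaluated at the first four coordinates. For a solution from Proposition~\ref{prop:global}, set
\[
 \bX=(X_1,X_2,Q,X_4,0),\qquad \bY=(Z_1/Q,\,Z_2/Q,\,0,\,Z_4/Q,\,1).
\]
Both determinants \eqref{eq:Delta} equal one by \eqref{eq:lin} and \eqref{eq:cub}. By \eqref{eq:div}, the $j$th coordinates of $\bX$ and $\bY$ are divisible by $Q_j$ for $1\le j\le4$. Put
\begin{equation}\label{eq:F}
 F=\Lambda_3(\bX)=G(Q^3-X_4^3)-H(X_1^3-X_2^3)=1+GZ_4^3+H(Z_1^3-Z_2^3).
\end{equation}
Along the sequence, $X_1,X_2$ are fixed, $F\sim G|X_4|^3$ and $Z_4\sim|X_4|$. We may therefore fix a member of it for which the four integers
\begin{equation}\label{eq:four}
 F-GQ^2Z_4,\qquad F-GQZ_4^2,\qquad F-GQ^2(Q-X_4),\qquad F-GQ(Q^2-X_4^2)
\end{equation}
are all at least two.

We make the two rows positive in turn. Adding $(u,u,v,v,v)$ to one of them leaves the determinant for $k=1$ unchanged. It changes the determinant for $k=3$ by an expression $3(\alpha u^2+\alpha'u+\beta v^2+\beta'v)$, to which we apply Lemma~\ref{lem:pell}(b).

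For the row $\bY$, formula \eqref{eq:Delta} gives
\[
 \alpha=-Q^2Hh_2,\qquad \alpha'=-QHh_2w_2,\qquad
 \beta=F-GQ^2Z_4,\qquad \beta'=F-GQZ_4^2.
\]
Thus $\alpha,\alpha'<0<\beta,\beta'$. Since $Z_1\equiv Z_2\pmod{\ell_2}$, equation \eqref{eq:F} shows that $\beta\equiv\varphi(Z_4)\not\equiv0\pmod{\ell_2}$. Hence $v_{\ell_2}(\alpha\beta)=1$, and $-\alpha\beta$ is not a square. We may therefore replace $\bY$ by a row $\bY'\equiv\bY\pmod{P\ell_1}$ with all entries at least $KP$, keeping both determinants equal to one.

Put $J=(Y_5')^3-(Y_3')^3$ and $F'=\Lambda_3(\bY')$. Then $J\ge1$, $J\equiv1\pmod{\ell_1}$ and $JF+Q^3F'=1$. For the row $\bX$, with $\bY'$ fixed, the coefficients are
\begin{gather*}
 \alpha=-JHh_1,\qquad \alpha'=-JHh_1w_1,\\
 \beta=JG(Q-X_4)+QF',\qquad \beta'=JG(Q^2-X_4^2)+Q^2F'.
\end{gather*}
Eliminating $F'$ gives
\[
 Q^2\beta=1-J\bigl(F-GQ^2(Q-X_4)\bigr),\qquad
 Q\beta'=1-J\bigl(F-GQ(Q^2-X_4^2)\bigr).
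\]
By \eqref{eq:four}, we have $\beta,\beta'<0<\alpha,\alpha'$. Modulo $\ell_1$ we have $X_1\equiv X_2$, so $F\equiv G(Q^3-X_4^3)$ and $Q^2\beta\equiv\varphi(X_4)\not\equiv0$. Hence $v_{\ell_1}(\alpha\beta)=1$. We may now replace $\bX$ by a row $\bX'\equiv\bX\pmod P$ with all entries at least $KP$, again keeping both determinants equal to one.

Finally, multiply the first three rows of $M(\bX',\bY')$ by $P$, and divide its $j$th column by $Q_j$ for $1\le j\le4$. Since $Q_1Q_2Q_3Q_4=P^3$, neither determinant changes. The last two rows remain integral, with entries at least $K$. The positive entries of the first three rows are multiplied by $P_1,P_2,P_3,P_4,P$, according to the column, and so they exceed $K$. By \eqref{eq:Delta}, the last-row forms of the resulting matrix vanish at $(P_1,P_2,0,0,0)$ and $(0,0,P_3,P_4,P)$. Its cofactors $c_1$ and $d_1$ are both negative, because $X_5'-X_3'=-Q<0$. The matrix is therefore extendable.
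\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:large}]
Theorem~\ref{thm:seed} provides infinitely many extendable matrices of order four with all entries at least two. Applying Theorem~\ref{thm:border} repeatedly to any one of them gives a nested sequence of solutions of \eqref{eq:target}, one in each order $n\ge4$. Their union is the array in Theorem~\ref{thm:main}. Different seeds give different matrices in every order, since the seed remains the upper-left block. Starting instead from the matrix of Theorem~\ref{thm:five} gives Theorem~\ref{thm:large}.
\end{proof}

\section{Further remarks}\label{sec:scope}

Together with the nonexistence in orders one and two \cite[Proposition 8.2]{LWYZ}, Theorem~\ref{thm:main} decides the solubility of \eqref{eq:target} for every $n\ne3$. In order three, fixing two rows confines the remaining row to a plane cubic curve, so there is no family of conics from which to choose. We have neither an example nor a proof that none exists. Choudhry's computer search \cite{Choudhry} found no example either, even with negative entries allowed.

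We also do not know whether the least entry can be arbitrarily large in order four. Our method would require results like Proposition~\ref{prop:certificate} for infinitely many blocks $E_m$. These concern binary quadratic forms, for which local solubility does not imply integral solubility. In order five the binary form is replaced by a ternary one, and Lemma~\ref{lem:ternary} becomes available.

\appendix
\section{Verification of the certificate}\label{app:verify}

The norms in the table of Section~\ref{sec:cofactor} are obtained as follows:
\begin{align*}
 \Nm\alpha_0&=6641542340161-3106145341359=3535396998802,\\
 \Nm\alpha_1&=29041321-29048671=-7350,\\
 \Nm\alpha_2&=29062881-29048671=14210,\\
 \Nm\alpha_3&=464790481-464778736=11745,\\
 \Nm\alpha_4&=30129121-29048671=1080450,\\
 \Nm\alpha_5&=24870169-8395065919=-8370195750.
\end{align*}
Write $\alpha_k=x+y\sqrt D$. In each case $\gcd(x,y)=1$, so at most one of $\fp_p$ and $\bar\fp_p$ divides $\alpha_k$. Hence $e_p(\alpha_k)=\pm v_p(\Nm\alpha_k)$. When this is nonzero, it is positive exactly when $p\mid x+y$ for $p=3,5,7$, or $p\mid x+3y$ for $p=29$.

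For the reduction modulo $32$, use $\chi(\alpha_k)=(x^2+Dy^2+2xy\sqrt D)/\Nm\alpha_k$, cancelling a factor $2$ when the norm is even. The required powers of $g$ are
\[
 g^2=1+24i,\qquad g^4=1+16i,\qquad g^5=25+28i,\qquad g^6=1+8i.
\]
Modulo $\fp_3^3$, the images of $\alpha_k$ and $\bar\alpha_k$ are $x+10y$ and $x-10y$. Let $n_k$ be the norm of $\alpha_k$ with its power of $3$ removed. Then $\psi(\alpha_k)$ equals $\alpha_k/\bar\alpha_k$, $\alpha_k^2/n_k$ or $n_k/\bar\alpha_k^2$, according as $e_3(\alpha_k)$ is zero, negative or positive. This gives the following residues.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cll}
\toprule
$k$&$\chi(\alpha_k)\bmod32$&$\psi(\alpha_k)\bmod27$\\
\midrule
0&$(24+25i)/9=24+17i=\omega g^6$&$26/20=4=2^2$\\
1&$(4+13i)/5=20+9i=\omega g$&$26^2/7=4=2^2$\\
2&$15i=\omega^3$&$1/8=17=2^{15}$\\
3&$1+24i=g^2$&$26^2/10=19=2^{12}$\\
4&$17i=\omega$&$8/25^2=2$\\
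5&$(12+11i)/13=28+23i=\omega^3g^5$&$5/11^2=17=2^{15}$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
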